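\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{notes}{Notes}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathrm G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dd}{\mathrm d}
\newcommand{\w}{\wedge}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\Nh}{\hat N}
\newcommand{\Cw}{\mathsf C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Non-Smoothness of Coassociative $K3$ Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that coassociative $K3$ fibrations with Lefschetz singularities cannot in general be smooth. For a generic closed $\GG_2$ structure on a compact 7-manifold there is no such fibration of class $C^{1,\alpha}$ with $\alpha>\sqrt5-2$. The obstruction lies in the nodal fibres, and for these the exponent is optimal. We also construct incomplete metrics with holonomy $\GG_2$, containing families of compact coassociative $K3$ surfaces, for which the same obstruction occurs.
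\end{abstract}

\section{Introduction}

Fibrations by coassociative 4-folds are expected to play the role in $\GG_2$ geometry that special Lagrangian fibrations play for Calabi--Yau 3-folds \cite{GYZ}. On a compact manifold with holonomy $\GG_2$ any such fibration has singular fibres \cite{Baraglia}. In the simplest model, due to Kovalev \cite{Kovalev}, the general fibre is a $K3$ surface, and near each critical point the fibration has the form
\begin{equation}\label{model}
\R\times\C^3\to\R\times\C,\qquad (t,z)\mapsto(t,z_1^2+z_2^2+z_3^2).
\end{equation}
These are the \emph{Kovalev--Lefschetz fibrations}.

We ask how regular the coordinates in \eqref{model} can be when the fibres are coassociative. We show that in general they cannot be $C^2$, and we find the exact H\"older exponent at which the singular fibres become obstructed.

\subsection{Motivation}

Donaldson's programme on adiabatic limits \cite{Donaldson} considers both closed and torsion-free coassociative Kovalev--Lefschetz fibrations, and defines them as smooth maps. Smooth examples exist. One is the product of a circle with a holomorphic Lefschetz fibration of a Calabi--Yau 3-fold. Others are given by the closed $\GG_2$ structures with small torsion on twisted connected sums \cite{Kovalev}.

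To reach holonomy $\GG_2$ one has to perturb the 3-form. Kovalev's preprint \cite{Kovalev} proposes that the fibration survives small closed perturbations, with $C^{1,\alpha}$ regularity at the singular fibres. The deformations of the singular fibres were studied by Lotay \cite{Lotaycs,Lotaystab}. Englebert \cite{Englebert} proved a stability theorem for fibrations with conically singular fibres, and deduced that some compact manifolds with holonomy $\GG_2$ have coassociative fibrations. This leaves the question of whether smoothness survives as well. We know of no earlier obstruction to it.

For special Lagrangian fibrations, Joyce \cite{JoyceSYZ} argued that smoothness fails because the singular fibres change type and the discriminant thickens to codimension one. The mechanism here is different, and operates even if all the singular fibres remain nodal. The tangent cone at a node is the cone over a plane conic. The first eigenfunction of the conic gives an infinitesimal deformation of the cone which is not induced by any smooth ambient vector field. By Hersch's inequality \cite{Hersch}, its order is at most $\sqrt5-1$. We prove that this deformation cannot be avoided along a curve of nodal fibres.

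\subsection{Summary}

In \S\ref{secbasic} we give the definitions and find the deformation of the cone just described. In \S\ref{secnodal} we set up the deformation theory of nodal coassociative $K3$ surfaces of class $C^{1,\alpha}$, and show that its index is at most zero when $\alpha>\sqrt5-2$. The framework, in which the singular point and its cone are allowed to move, is that of Joyce \cite{JoyceII} and Lotay \cite{Lotaycs,Lotaystab}. The use of ambient perturbations to obtain transversality also goes back to \cite{JoyceII}.

In \S\ref{secclosed} we deduce our main result. For a compact 7-manifold $M$, let $\mathcal G$ be either the space of all closed $\GG_2$ structures on $M$ or the space of those in a given de Rham class, with the $C^\infty$ topology. This is a Baire space, and \emph{generic} will mean outside a meagre subset.

\begin{thm}\label{thmA}
For generic $\varphi\in\mathcal G$, the manifold $(M,\varphi)$ has no coassociative Kovalev--Lefschetz fibration of class $C^{1,\alpha}$ for any $\alpha>\sqrt5-2$. In particular, it has none of class $C^2$.
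\end{thm}

Thus smooth coassociative Kovalev--Lefschetz fibrations are never stable: an arbitrarily small exact perturbation of $\varphi$ removes all of them. The theorem follows from a sharp statement about the singular fibres, for which see Definition \ref{nodaldfn}.

\begin{thm}\label{thmB}
\begin{itemize}
\item[]
\item[\rm(a)] If $\alpha>\sqrt5-2$, then for generic $\varphi\in\mathcal G$ there are at most countably many nodal $K3$ surfaces of class $C^{1,\alpha}$ in $(M,\varphi)$.
\item[\rm(b)] If $\alpha<\sqrt5-2$, there is a compact $M$ with a non-empty open set of closed $\GG_2$ structures, each of which has uncountably many nodal $K3$ surfaces of class $C^{1,\alpha}$.
\end{itemize}
\end{thm}

In \S\ref{secholonomy} we show that the torsion-free equations do not restore smoothness. Let $Y\to\C\PP^1$ be the compact $K3$-fibred Calabi--Yau 3-fold of Example \ref{Yex}, and let $N\subset Y$ be one of its nodal fibres.

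\begin{thm}\label{thmC}
Let $\alpha>\sqrt5-2$. For some $\epsilon>0$ there is a torsion-free $\GG_2$ structure on $(-\epsilon,\epsilon)\times Y$, with holonomy $\GG_2$, for which all the fibres in $\{0\}\times Y$ are coassociative and the following hold.
\begin{itemize}
\item[\rm(a)] Each smooth fibre is a fibre of a smooth coassociative fibration of a neighbourhood of itself.
\item[\rm(b)] No neighbourhood of $N$ has a coassociative Kovalev--Lefschetz fibration of class $C^{1,\alpha}$ with $N$ as a fibre.
\end{itemize}
\end{thm}

\begin{remark}
The metric in Theorem \ref{thmC} is incomplete, and torsion-free structures are not generic in $\mathcal G$. So we do not decide whether the fibration of a particular compact twisted connected sum with holonomy $\GG_2$ is smooth. Theorem \ref{thmA} does show that smoothness cannot follow from a stability theorem for closed $\GG_2$ structures. The optimality in Theorem \ref{thmB}(b) concerns the singular fibres only, not the whole fibration.
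\end{remark}

\begin{notes}
\begin{itemize}
\item[]
\item[(a)] H\"older exponents lie in $(0,1)$. We write $\mu_0=\sqrt5-1$, so that $\mu_0(\mu_0+2)=4$.
\item[(b)] We put $\dd^c=i(\bar\partial-\partial)$. The letter $\chi$ denotes a cut-off function which equals $1$ near a node, and $\delta$ denotes a small positive number.
\end{itemize}
\end{notes}

\section{Coassociative 4-folds and fibrations}\label{secbasic}

This section fixes our terminology and describes the cones which occur at nodes.

\subsection{$\GG_2$ structures}

Write $\R^7=\R\oplus\C^3$, with coordinates $(t,z)$. Let $\omega_0$ and $\Omega_0$ be the standard K\"ahler form and holomorphic volume form of $\C^3$, and put
\[
\varphi_0=\dd t\w\omega_0+\Re\Omega_0.
\]
The stabilizer of $\varphi_0$ is $\GG_2$, which acts transitively on the unit sphere.

\begin{dfn}
A \emph{$\GG_2$ structure} on a 7-manifold is a smooth 3-form $\varphi$ which is linearly equivalent to $\varphi_0$ at every point. It determines a metric. It is \emph{closed} if $\dd\varphi=0$, and \emph{torsion-free} if also $\dd{*\varphi}=0$. A 4-dimensional submanifold $S$ is \emph{coassociative} if $\varphi|_S=0$.
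\end{dfn}

We use the following facts from \cite{HL,McLean}. A coassociative 4-fold $S$ has an orientation for which $v\mapsto(v\hook\varphi)|_S$ is an isomorphism from $TM|_S/TS$ to $\Lambda^2_+T^*S$. If $\varphi$ is closed, the linearization of the coassociative equation is then $\dd$ acting on self-dual forms. If $S$ is also compact, its deformations form a manifold whose tangent space is the space of closed self-dual forms.

A 4-plane in $\C^3\subset\R^7$ is coassociative exactly when it is complex. On a complex surface $S$ with Hermitian form $\omega$, each self-dual form is the sum of $u\omega$ and the real part of a $(2,0)$-form. We call the function $u$ its \emph{trace}. For $S\subset\C^3$ and a vector field $X$ on $\R^7$,
\begin{equation}\label{traceeq}
(X\hook\varphi_0)|_S=\dd t(X)\,\omega_0|_S+\Re(X\hook\Omega_0)|_S,
\end{equation}
which has trace $\dd t(X)$.

\subsection{Quadric cones}

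For a non-degenerate complex quadratic form $q$ on $\C^3$, let $C_q=\{t=0,\ q(z)=0\}$. When $q=z_1^2+z_2^2+z_3^2$ we write $C_0$. The link of $C_q$ is diffeomorphic to $\R\PP^3$.

\begin{dfn}
A \emph{quadric cone} is a cone $gC_0$, with $g\in\GL(7,\R)$, which is coassociative for $\varphi_0$ away from $0$. Given a quadric cone $C$, let $Z_\lambda$ be the space of closed self-dual forms on $C\setminus\{0\}$ which are homogeneous with norm of order $r^\lambda$.
\end{dfn}

\begin{lem}\label{conelem}
\begin{itemize}
\item[]
\item[\rm(a)] Every quadric cone is $\GG_2$-equivalent to some $C_q$.
\item[\rm(b)] Let $C=C_q$. There is a smooth map $e\mapsto g_e$ from a neighbourhood of $0\in\R^{16}$ to $\GL(7,\R)$, with $g_0=1$, such that each $g_eC$ is a quadric cone. If $h_i\to h$ in $\GL(7,\R)$, the $h_iC_0$ are quadric cones and $hC_0=C$, then $h_iC_0=g_{e_i}C$ for large $i$, with $e_i\to0$.
\item[\rm(c)] Let $\dot g$ be the derivative of $e\mapsto g_e$ at $0$. The maps
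\[
\R^7\to Z_0,\quad b\mapsto(b\hook\varphi_0)|_C,\qquad\quad
\R^{16}\to Z_1,\quad e\mapsto(\dot g(e)x\hook\varphi_0)|_C
\]
are injective.
\end{itemize}
\end{lem}

\begin{proof}
A quadric cone spans a hyperplane, which we move to $\C^3$ using $\GG_2$. Its tangent planes are then complex and contain the position vector. It is therefore the cone over a smooth plane curve, of degree $d$ and genus $\gamma$, say. The link has first homology $\Z^{2\gamma}\oplus\Z/d$ and is diffeomorphic to $\R\PP^3$. So $d=2$, which proves (a).

Let $e$ be a local coordinate on $\mathcal S^6\times\C\PP^5$ centred at $(\partial_t,[q])$. For $e=(n,[q'])$ put $g_e=k(n)\,l([q'])$. Here $k(n)\in\GG_2$ takes $\partial_t$ to $n$, and $l([q'])\in\GL(3,\C)$ takes $C_q$ to $C_{q'}$. We choose both smoothly, equal to the identity at $e=0$. In (b), the hyperplanes spanned by the $h_iC_0$ have unit normals $n_i\to\partial_t$, and $k(n_i)^{-1}h_iC_0=C_{q_i}$ for some $q_i$. Any limit of the $[q_i]$ vanishes on $C_q$, so $[q_i]\to[q]$.

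The forms in (c) are closed because they arise from coassociative deformations of $C$. Such a form vanishes only when the vector field is tangent to $C$. A constant tangent field $b$ lies in $\C^3$ and satisfies $\dd q_z(b)=0$ for all $z\in C$, so $b=0$. Suppose $\dot g(e)x$ is tangent, where $e=(\dot n,\dot q)$. Its $t$-component is $-\langle\dot n,x\rangle$, so $\dot n=0$. Then $\dot q$ vanishes on $C$, so it is a multiple of $q$, and $e=0$.
\end{proof}

Put $s=\log r$. A self-dual form on $C$ can be written as $\eta+\dd s\w*\eta$, where $\eta(s)$ is a 2-form on the link. It is closed if and only if
\begin{equation}\label{odeeq}
\dd\eta=0\quad\text{and}\quad\partial_s\eta=\dd{*\eta}.
\end{equation}
The operator $\dd*$ is self-adjoint. Hence a solution which is a finite sum of terms $r^\zeta(\log r)^j\eta_j$ has only real exponents and no logarithms. Moreover $Z_{-2}=0$, because $b^1(\R\PP^3)=0$. For $\lambda\neq-2$, the space $Z_\lambda$ is identified with the $(\lambda+2)$-eigenspace of the curl operator on the link. Lotay computed these eigenspaces for $C_0$. We need the result only for Theorem \ref{thmB}(b).

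\begin{prop}[{\cite[Corollary 5.12]{Lotaystab}}]\label{roundprop}
For the cone $C_0$ and $\lambda\in(-2,2)$, the space $Z_\lambda$ is non-zero exactly when $\lambda=-1,0,1,\mu_0$. Its dimensions are then $2,7,16,3$ respectively.
\end{prop}

For any $q$, the residue of $\Omega_0/q$ is a holomorphic 2-form on $C_q\setminus\{0\}$. Its real and imaginary parts $a_1,a_2$ are independent elements of $Z_{-1}$. We need one more homogeneous form. Its construction from an eigenfunction is a special case of \cite[Theorem 6.5]{Lotaystab}. What matters for us is that the bound on its order does not depend on $q$.

\begin{lem}\label{modelem}
Let $C=C_q$. There are $\mu\in(0,\mu_0]$ and a non-zero harmonic function $u_\mu$ on $C\setminus\{0\}$ which is homogeneous of degree $\mu$ and even under $z\mapsto-z$. Moreover, $u_\mu$ is the trace of some $a_3\in Z_\mu$.
\end{lem}

\begin{proof}
The link fibres over the conic $\Gamma=\{q=0\}\subset\C\PP^2$ by a Riemannian submersion with geodesic fibres. In this metric $\Gamma$ is a 2-sphere of area $2\pi$. Hersch's inequality \cite{Hersch} says that $\lambda_1\cdot\mathrm{Area}\le8\pi$ for every metric on the 2-sphere. So $\lambda_1(\Gamma)=\mu(\mu+2)$ with $0<\mu\le\mu_0$. Let $f$ be a first eigenfunction. Then $u_\mu=r^\mu f$ is harmonic and even.

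Let $\theta=\dd^cs$ and let $\omega_\Gamma$ be the area form of $\Gamma$. On $C$ we have
\[
\dd\theta=2\omega_\Gamma,\qquad\omega_0=r^2(\dd s\w\theta+\omega_\Gamma),\qquad\dd\dd^cf=-\mu(\mu+2)f\omega_\Gamma.
\]
Therefore
\[
\dd\big(r^{\mu+2}((\mu+2)f\theta-\dd^cf)\big)=(\mu+2)^2u_\mu\omega_0-(\mu+2)r^{\mu+2}(\dd s\w\dd^cf+\theta\w\dd f).
\]
The last bracket is the imaginary part of the $(2,0)$-form $(\dd s+i\theta)\w(\dd f+i\dd^cf)$. So this exact form is self-dual, and dividing by $(\mu+2)^2$ gives $a_3$.
\end{proof}

\subsection{Kovalev--Lefschetz fibrations}

We adapt the definition in \cite{Donaldson} to finite regularity.

\begin{dfn}
A \emph{Kovalev--Lefschetz fibration of class $C^{1,\alpha}$} is a proper $C^{1,\alpha}$ map $\pi$ from a 7-manifold $M$ onto a 3-manifold such that:
\begin{itemize}
\item[(a)] near each critical point, $\pi$ has the form \eqref{model} in suitable $C^{1,\alpha}$ coordinates on the source and target;
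\item[(b)] the critical set is non-empty, and $\pi$ is injective on it; and
\item[(c)] the regular fibres are diffeomorphic to the $K3$ surface.
\end{itemize}
It is \emph{coassociative} for $\varphi$ if $\varphi$ vanishes on the fibres away from the critical points.
\end{dfn}

\begin{dfn}\label{nodaldfn}
Let $\varphi$ be a closed $\GG_2$ structure on $M$. A \emph{nodal $K3$ surface of class $C^{1,\alpha}$} in $(M,\varphi)$ is a compact set $N\subset M$ with a point $p\in N$, the \emph{node}, such that:
\begin{itemize}
\item[(a)] $\Nh=N\setminus\{p\}$ is a connected coassociative $C^{1,\alpha}$ submanifold;
\item[(b)] there is a $C^{1,\alpha}$ embedding $\Psi$ of the closed unit ball $B\subset\R^7$ in $M$, with $\Psi(0)=p$ and $\Psi^{-1}(N)=C_0\cap B$; and
\item[(c)] $H^1(\Nh;\R)=0$, and every positive definite subspace for the intersection form on $H^2_c(\Nh;\R)$ has dimension at most $3$.
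\end{itemize}
\end{dfn}

Condition (c) records all that we use about the topology of the $K3$ surface.

\begin{lem}\label{fibrelem}
The singular fibres of a coassociative Kovalev--Lefschetz fibration of class $C^{1,\alpha}$ are nodal $K3$ surfaces of class $C^{1,\alpha}$. There are uncountably many of them.
\end{lem}

\begin{proof}
A regular fibre $S$ has trivial normal bundle, so $\Lambda^2_+T^*S$ is trivial. Hence twice its Euler characteristic plus three times its signature is zero, and $b^2_+(S)=3$ in the coassociative orientation.

Let $N$ be a singular fibre. Then $\Nh$ is diffeomorphic, preserving orientation, to the complement of a Milnor fibre in a nearby $S$. The Milnor fibre has boundary $\R\PP^3$, so $\Nh$ is connected and $H^1(\Nh;\R)=0$ by the Mayer--Vietoris sequence. Extension by zero $H^2_c(\Nh)\to H^2(S)$ preserves the intersection form, which gives the rest of (c). Condition (b) comes from \eqref{model}. Finally, the critical set is a non-empty 1-manifold on which $\pi$ is injective.
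\end{proof}

\begin{ex}\label{Yex}
Let $Y$ be a general hypersurface of bidegree $(2,4)$ in $\C\PP^1\times\C\PP^3$. It is simply connected and has a holomorphic volume form $\Omega$. The projection $Y\to\C\PP^1$ corresponds to a general conic in the space of quartic surfaces, and this conic meets the discriminant transversely at smooth points. So there are singular fibres, and each contains exactly one critical point, which is non-degenerate.

For any K\"ahler form $\omega$ on $Y$, the form $\dd t\w\omega+\Re\Omega$ is a closed $\GG_2$ structure on $\mathcal S^1\times Y$. For this structure, the map to $\mathcal S^1\times\C\PP^1$ is a smooth coassociative Kovalev--Lefschetz fibration. On a singular fibre $N$, the residue of $\Omega$ is a nowhere vanishing holomorphic 2-form $\Omega_N$ on $\Nh$, with norm of order $r^{-1}$ at the node.
\end{ex}

\section{Nodal $K3$ surfaces}\label{secnodal}

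Throughout this section $N$ is a nodal $K3$ surface of class $C^{1,\alpha}$ in $(M,\varphi_*)$, with node $p$. We describe the nearby nodal $K3$ surfaces as zeros of a Fredholm map and estimate its index.

\subsection{Weighted spaces}

We first check that the node is a conical singularity of rate $1+\alpha$.

\begin{lem}\label{graphlem}
The manifold $\Nh$ is smooth. In smooth coordinates centred at $p$, the cone $C=\dd\Psi_0(C_0)$ is coassociative for $\varphi_*|_p$. Near $p$, the set $N$ is the graph over $C$ of a normal vector field $v_0$ with
\begin{equation}\label{grapheq}
|\nabla^jv_0|\le c_jr^{1+\alpha-j}\qquad\text{for all $j\ge0$.}
\end{equation}
The neighbourhood and the constants $c_j$ can be chosen uniformly if $\Psi$ is uniformly bi-Lipschitz and bounded in $C^{1,\alpha}$, and $\varphi_*$ varies in a $C^\infty$-compact set of $\GG_2$ structures.
\end{lem}

\begin{proof}
The map $\Psi\circ(\dd\Psi_0)^{-1}$ is $C^{1,\alpha}$ and its derivative at $0$ is the identity. So, on a fixed annulus, $r^{-1}N$ is a graph over $C$ with $C^{1,\alpha}$ norm $O(r^\alpha)$. This graph is coassociative for the rescaled 3-form, which differs from the constant form $\varphi_*|_p$ by $O(r)$ in every $C^k$. Letting $r\to0$ shows that $C$ is coassociative.

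The coassociative equation for a graph is a smooth first order system. Its linearization at a solution has injective symbol, namely the symbol of $\dd$ on $\Lambda^2_+$. Difference quotients and the Schauder estimates therefore show that $C^{1,\alpha}$ solutions are smooth. They also bound each $C^k$ norm of our graph by $O(r^\alpha)$ on a smaller annulus, with the stated uniformity. Scaling back gives \eqref{grapheq}.
\end{proof}

From now on we take coordinates $x$ at $p$ with $\varphi_*|_p=\varphi_0$ and $C=C_q$. We identify the end of $\Nh$ with the end of $C$ using $v_0$. The two metrics then differ by $O(r^\alpha)$, with corresponding bounds on derivatives.

\begin{dfn}
Let $\rho$ be a smooth positive function on $\Nh$ which equals $r$ near $p$. Let $\Cw^k_\lambda$ be the weighted H\"older space of sections $u$ for which $\rho^{j-\lambda}|\nabla^ju|$ is bounded for $j\le k$, as is $\rho^{k+1/2-\lambda}$ times the local $\frac12$-H\"older seminorm of $\nabla^ku$. Let $\mathcal Z_\lambda$ be the closed subspace of $\Cw^0_{\lambda-1}(\Lambda^3)$ consisting of the forms which are weakly closed on $\Nh$.
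\end{dfn}

We shall apply the standard theory of elliptic operators on cones to two operators $P$. One is the Laplacian on functions, of order $k=2$. The other is the operator $(\sigma,f)\mapsto\dd\sigma+*\dd f$ from $\Lambda^2_+\oplus\Lambda^0$ to $\Lambda^3$, of order $k=1$. A real number is \emph{critical} for $P$ if it is the real part of the order of a non-zero homogeneous solution on $C$.

\begin{thm}[\cite{LM,MP}; see also \cite{Marshall}]\label{LMthm}
The critical numbers form a discrete set. Let $\lambda$ be non-critical.
\begin{itemize}
\item[\rm(a)] $P:\Cw^k_\lambda\to\Cw^0_{\lambda-k}$ is Fredholm. Its image is the annihilator of the finite-dimensional space $K_\lambda$ of solutions of the formal adjoint equation which are $O(\rho^{k-4-\lambda})$.
\item[\rm(b)] The kernel of $P$ and the space $K_\lambda$ do not change as $\lambda$ moves through non-critical numbers. In particular, the pairing in {\rm(a)} converges.
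\item[\rm(c)] Let $\lambda'\in(\lambda,\lambda+\alpha)$ be non-critical. If $u\in\Cw^k_\lambda$ and $Pu\in\Cw^0_{\lambda'-k}$, then $u-\chi u_0\in\Cw^k_{\lambda'}$ for some solution $u_0$ on $C$. This solution is a finite sum of homogeneous sections multiplied by powers of $\log r$, and their orders have real parts in $(\lambda,\lambda')$.
\end{itemize}
\end{thm}

The Laplacian has no critical numbers in $(-2,0)$. By (b) and integration by parts, it follows that
\begin{equation}\label{liouville}
\text{a harmonic function on $\Nh$ which is $O(\rho^\lambda)$, with $\lambda>-2$, is constant.}
\end{equation}
Until \S\ref{secholonomy}, the word ``critical'' and the notation $K_\lambda$ refer to the first order operator. Thus $K_\lambda$ consists of the 1-forms $\gamma=O(\rho^{-3-\lambda})$ with $\dd^+\gamma=0$ and $\dd^*\gamma=0$.

\begin{lem}\label{fredlem}
Let $\lambda>-2$ be non-critical.
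\begin{itemize}
\item[\rm(a)] The map $\dd:\Cw^1_\lambda(\Lambda^2_+)\to\mathcal Z_\lambda$ is Fredholm. Its image consists of the forms in $\mathcal Z_\lambda$ which annihilate $K_\lambda$.
\item[\rm(b)] The closed elements of $K_\lambda$ annihilate all of $\mathcal Z_\lambda$.
\item[\rm(c)] $\mathcal Z_\lambda=\dd\Cw^1_\lambda(\Lambda^2_+)+\dd C^\infty_c(\Lambda^2T^*\Nh)$.
\end{itemize}
\end{lem}

\begin{proof}
If $\psi\in\mathcal Z_\lambda$ annihilates $K_\lambda$, then $\psi=\dd\sigma+*\dd f$ by Theorem \ref{LMthm}. As $\psi$ is closed, $f$ is harmonic, and so it is constant by \eqref{liouville}. This proves (a).

A closed $\gamma\in K_\lambda$ equals $\dd h$ for a function $h$, since $H^1(\Nh;\R)=0$. By Theorem \ref{LMthm}(b), $h=O(\rho^{-2-\lambda+\delta})$. Cutting off $h$ at radius $r$ gives $\int\psi\w\gamma=O(r^\delta)$ for any $\psi\in\mathcal Z_\lambda$, and (b) follows.

By (a), every linear functional on the cokernel is given by some $\gamma\in K_\lambda$. If it vanishes on $\dd C^\infty_c$, then $\gamma$ is closed, and the functional is zero by (b). This proves (c).
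\end{proof}

\begin{lem}\label{threelem}
The closed self-dual forms on $\Nh$ which lie in $\Cw^1_\lambda$ for some $\lambda>-2$ form a space of dimension at most $3$.
\end{lem}

\begin{proof}
Let $\sigma$ be such a form. Its restriction to the cross-section of radius $r$, viewed as a form on the link, is $O(r^{\lambda+2})$ and so tends to zero. Integrating radially from $p$ therefore gives a primitive $\beta=O(r^{\lambda+1})$ near $p$, which depends linearly on $\sigma$. The closed form $\sigma'=\sigma-\dd(\chi\beta)$ has compact support. By Stokes' theorem, in which the boundary term is $O(r^{2\lambda+4})$,
\[
\int\sigma'\w\sigma'=\int\sigma\w\sigma=\|\sigma\|_{L^2}^2.
\]
So $\sigma\mapsto[\sigma']$ is an isomorphism onto a positive definite subspace of $H^2_c(\Nh;\R)$.
\end{proof}

\subsection{Deformation theory}

Fix a non-critical $\nu\in(1,1+\alpha)$ and put $E=\R^7\times\R^{16}$. We move the node and its cone by diffeomorphisms parametrized by $E$. The rest of a deformation is a normal graph of order $\rho^\nu$.

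\begin{dfn}\label{Phidfn}
Choose a smooth map $A$ from a neighbourhood of $\varphi_0$ in $\Lambda^3(\R^7)^*$ to $\GL(7,\R)$, with $A(\varphi')^*\varphi'=\varphi_0$ and $A(\varphi_0)=1$. For a closed $\GG_2$ structure $\varphi$ near $\varphi_*$ and small $\xi=(b,e)\in E$, define a diffeomorphism of $M$, supported in the coordinate ball, by
\[
F_{\varphi,\xi}(x)=x+\chi(x)\big(b+A(\varphi|_b)\,g_ex-x\big).
\]
Choose a metric on $M$ which is Euclidean near $p$ in our coordinates. Let $V$ be the normal bundle of $\Nh$ for this metric. For a small section $v$ of $V$, let $\exp_v:\Nh\to M$ be the associated graph map. Set
\[
\Phi_\varphi(\xi,v)=\exp_v^*F_{\varphi,\xi}^*\varphi.
\]
Finally, let $X_\xi$ be the derivative of $F_{\varphi_*,\cdot}$ at $0$ in the direction $\xi$, and put $\sigma_\xi=(X_\xi\hook\varphi_*)|_{\Nh}$.
\end{dfn}

By Lemma \ref{graphlem},
\begin{equation}\label{sigmaeq}
\sigma_{(b,e)}=(b\hook\varphi_0)|_C+O(r^\alpha),\qquad
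\sigma_{(0,e)}=(\dot g(e)x\hook\varphi_0)|_C+O(r^{1+\alpha}),
\end{equation}
with corresponding bounds on derivatives. By Lemma \ref{conelem}(c), $\sigma_\xi=O(\rho^\nu)$ only if $\xi=0$. We can therefore identify $E\times\Cw^1_\nu(V)$, by the map $(\xi,v)\mapsto\sigma_\xi+(v\hook\varphi_*)|_{\Nh}$, with the space of self-dual forms
\[
\mathcal X_\nu=\{\sigma_\xi:\xi\in E\}\oplus\Cw^1_\nu(\Lambda^2_+).
\]

\begin{prop}\label{Phiprop}
$\Phi_\varphi$ is a $C^1$ map from a neighbourhood of $0$ in $\mathcal X_\nu$ to $\mathcal Z_\nu$. This map and its derivative are jointly continuous in $(\varphi,\xi,v)$, and it is jointly $C^1$ when $\varphi$ varies in a finite-dimensional affine space. The derivative of $\Phi_{\varphi_*}$ at $0$ is the Fredholm operator
\[
D:\mathcal X_\nu\to\mathcal Z_\nu,\qquad D\sigma=\dd\sigma.
\]
\end{prop}

\begin{proof}
The pullback of a closed form by a $C^1$ map is weakly closed. So we need only check the mapping properties near $p$. Put $\tau=F_{\varphi,\xi}^*\varphi$. Then $\tau|_0=g_e^*\varphi_0$ lies in the fixed vector space of constant 3-forms which vanish on $C$. Write $\tau|_y=\tau|_0+\sum y_i\tau_i|_y$, with $\tau_i$ smooth. Regard $v$ as an $\R^7$-valued function, and let $\iota$ be the inclusion of $T\Nh$ in $\R^7$. Near $p$,
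\[
\Phi_\varphi(\xi,v)=(\iota+\dd v)^*\tau|_0+\sum_i(x_i+v_i)\,(\iota+\dd v)^*\tau_i|_{x+v}.
\]
The sum lies in $\Cw^0_1\subset\Cw^0_{\nu-1}$. The first term is a polynomial in $\dd v\in\Cw^0_{\nu-1}$ with coefficients in $\Cw^0_0$. Its constant term $\iota^*\tau|_0$ lies in $\Cw^0_\alpha\subset\Cw^0_{\nu-1}$, by \eqref{grapheq}.

This expression is built from bounded multilinear maps and from composition with the smooth forms $\tau_i$, which gives the differentiability and continuity. The derivative is given by Cartan's formula, and it is Fredholm by Lemma \ref{fredlem}.
\end{proof}

We next show that $\Phi$ detects all nearby nodal $K3$ surfaces which satisfy uniform bounds. We measure distances and H\"older norms using a fixed proper embedding of $M$ in a Euclidean space.

\begin{dfn}
An \emph{$m$-chart} at $y\in M$ is an $m$-bi-Lipschitz embedding $\Psi:B\to M$ with $\Psi(0)=y$ and $\|\Psi\|_{C^{1,\alpha}}\le m$. A nodal $K3$ surface $N'$ is \emph{$m$-bounded} if:
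\begin{itemize}
\item[(a)] there is an $m$-chart $\Psi$ at its node with $\Psi^{-1}(N')=C_0\cap B$; and
\item[(b)] at each point of $N'\setminus\Psi(\frac12B)$ there is an $m$-chart in which $N'$ is $\R^4\cap B$.
\end{itemize}
\end{dfn}

By compactness, every nodal $K3$ surface of class $C^{1,\alpha}$ is $m$-bounded for some integer $m$.

\begin{prop}\label{nearprop}
Let $N_i$ be $m$-bounded nodal $K3$ surfaces in $(M,\varphi_i)$, for a fixed $m$. Suppose that $\varphi_i\to\varphi_*$ in $C^\infty$ and that $N_i\to N$ in Hausdorff distance. Then, for large $i$,
\[
\Nh_i=F_{\varphi_i,\xi_i}\big(\exp_{v_i}\Nh\big),
\]
where $\Phi_{\varphi_i}(\xi_i,v_i)=0$ and $(\xi_i,v_i)\to0$ in $\mathcal X_\nu$.
\end{prop}

\begin{proof}
It suffices to prove this for a subsequence of any given subsequence. By the Arzel\`a--Ascoli theorem, we may assume that the charts $\Psi_i$ at the nodes converge in $C^1$ to an $m$-chart $\Psi_\infty$. By Hausdorff convergence, $\Psi_\infty^{-1}(N)$ agrees with $C_0$ in the open ball. Hence $\Psi_\infty(0)=p$, and the nodes $b_i$ of $N_i$ tend to $0$ in our coordinates.

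Lemma \ref{conelem}(b) applies to the matrices $A(\varphi_i|_{b_i})^{-1}(\dd\Psi_i)_0$. It gives $e_i\to0$ such that, for $\xi_i=(b_i,e_i)$, the set $N_i'=F_{\varphi_i,\xi_i}^{-1}(N_i)$ has its node at $p$ and has tangent cone $C$.

The sets $N_i'$ are coassociative for forms which tend to $\varphi_*$. By Lemma \ref{graphlem}, on a fixed neighbourhood of $p$ they are graphs over $C$ which satisfy \eqref{grapheq} with uniform constants. On a smaller fixed neighbourhood they are therefore graphs over $\Nh$ of sections $v_i$ of $V$, with
\begin{equation}\label{vieq}
|\nabla^jv_i|\le c_j'\rho^{1+\alpha-j}.
\end{equation}
Away from $p$, the $m$-charts show that $N_i'\to N$ locally in $C^1$, with multiplicity one and with uniform $C^{1,\alpha}$ bounds. The convergence is then smooth, by the elliptic estimates in the proof of Lemma \ref{graphlem}. So $v_i$ is defined on all of $\Nh$ for large $i$, and $v_i\to0$ in $C^\infty_{\rm loc}$. Since $\nu<1+\alpha$, this and \eqref{vieq} give $v_i\to0$ in $\Cw^1_\nu$.
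\end{proof}

\subsection{The index}

A fibration has a curve of nodal fibres, so one might expect $D$ to have index $1$. The form $a_3$ lowers the index once $\nu$ exceeds $\mu_0$.

\begin{prop}\label{indexprop}
If $\mu_0<\nu<1+\alpha$, then the index of $D$ is at most $0$.
\end{prop}

\begin{proof}
By Lemma \ref{fredlem}(c), the image of $D$ has a complement $W\subset\dd C^\infty_c(\Lambda^2T^*\Nh)$. Let $\mathcal H$ be the space of self-dual forms $\sigma$ which lie in $\Cw^1_\lambda$ for some $\lambda>-2$ and satisfy $\dd\sigma\in W$. It contains $\Ker D$, and Lemma \ref{threelem} gives
\[
\dim\mathcal H\le3+\dim W.
\]
We shall find three elements of $\mathcal H$ which are linearly independent modulo $\mathcal X_\nu$. It then follows that $\dim\Ker D\le\dim W$, as required.

Recall the forms $a_1,a_2\in Z_{-1}$ and $a_3\in Z_\mu$, and note that $\mu\le\mu_0<\nu$. Let $\lambda_j$ be the order of $a_j$, and let $\tilde a_j$ be the self-dual part of $\chi a_j$ on $\Nh$. Then $\tilde a_j-\chi a_j\in\Cw^1_{\lambda_j+\alpha}$. So $\dd\tilde a_j\in\mathcal Z_{\lambda_j+\delta}$, where we take $\lambda_j+\delta$ non-critical and less than $\nu$. Now $\dd C_c^\infty\subset\mathcal Z_\nu=\dd\mathcal X_\nu+W$, so Lemma \ref{fredlem}(c) gives
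\[
\mathcal Z_{\lambda_j+\delta}=\dd\Cw^1_{\lambda_j+\delta}(\Lambda^2_+)+\dd\mathcal X_\nu+W.
\]
Hence there are $\hat a_j\in\mathcal H$ with
\[
\hat a_j-\tilde a_j\in\Cw^1_{\lambda_j+\delta}(\Lambda^2_+)+\mathcal X_\nu.
\]

Suppose that $\sum c_j\hat a_j\in\mathcal X_\nu$. The form $\hat a_3$ and the elements of $\mathcal X_\nu$ are bounded, so the terms of order $-1$ give $c_1=c_2=0$. If $c_3\ne0$, then $a_3=\sigma_\xi+O(r^{\mu+\delta})$ for some $\xi=(b,e)$. Since $\mu>0$, the first expansion in \eqref{sigmaeq} forces $b=0$. Since $1+\alpha>\mu$, the second then gives
\[
a_3=(\dot g(e)x\hook\varphi_0)|_C+O(r^{\mu+\delta}).
\]
Take traces on $C$. By \eqref{traceeq}, $u_\mu$ differs from a linear function by $O(r^{\mu+\delta})$. Taking even parts gives $u_\mu=O(r^{\mu+\delta})$, which is impossible. So $c_3=0$.
\end{proof}

\section{Closed $\GG_2$ structures}\label{secclosed}

In this section $M$ is compact, and we prove Theorems \ref{thmA} and \ref{thmB}.

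\subsection{Generic structures}

\begin{proof}[Proof of Theorem \ref{thmB}(a)]
Fix $\alpha>\sqrt5-2$. Let $\mathcal M_m$ be the set of pairs $(\varphi,N)$ such that $\varphi\in\mathcal G$ and $N$ is an $m$-bounded nodal $K3$ surface in $(M,\varphi)$. With the $C^\infty$ and Hausdorff topologies, $\mathcal M_m$ is a second countable metrizable space. It is therefore enough to prove the following claim, since there are only countably many $m$.

\medskip\noindent\emph{Each $(\varphi_*,N)\in\mathcal M_m$ has a neighbourhood $\mathcal O$ such that, for $\varphi$ outside a nowhere dense subset of $\mathcal G$, only finitely many pairs $(\varphi,N')$ lie in $\mathcal O$.}\medskip

Choose a non-critical $\nu\in(\mu_0,1+\alpha)$ and use the notation of \S\ref{secnodal}. Take the complement $W$ from the proof of Proposition \ref{indexprop}. By extending the primitives of a basis, we regard $W$ as a space of exact 3-forms on $M$ which vanish near $p$. Let $\Pi:\mathcal X_\nu\to\Ker D$ be a bounded projection. The map
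\[
\mathcal X_\nu\times W\to\mathcal Z_\nu\times\Ker D,\qquad(\sigma,\psi)\mapsto\big(\Phi_{\varphi+\psi}(\sigma),\Pi\sigma\big)
\]
has invertible derivative at $(0,0)$ when $\varphi=\varphi_*$. Apply the implicit function theorem with $\varphi$ as a parameter. We obtain a neighbourhood $\mathcal U$ of $\varphi_*$ and a ball $U$ about $0$ in $\Ker D$ such that, for $(\varphi,y)\in\mathcal U\times U$, the equations
\[
\Phi_{\varphi+\psi}(\sigma)=0,\qquad\Pi\sigma=y
\]
have a unique solution $(\sigma,\psi)$ in a fixed ball about $(0,0)$. Write $\psi=\kappa_\varphi(y)$. Then $\kappa_\varphi:U\to W$ is $C^1$, and both $\kappa_\varphi(y)$ and its derivative are continuous in $(\varphi,y)$. Shrink $\mathcal U$ and $U$ so that the solutions lie in the ball of half the radius. Uniqueness then shows that, for $\varphi\in\mathcal U$ and sufficiently small $\psi\in W$,
\begin{equation}\label{shifteq}
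\kappa_{\varphi+\psi}=\kappa_\varphi-\psi.
\end{equation}

Let $U'\subset U$ be a smaller closed ball about $0$. Let $\mathcal B$ be the set of $\varphi\in\mathcal U$ such that $\kappa_\varphi$ has a zero in $U'$ at which its derivative is not surjective. As $U'$ is compact, $\mathcal B$ is closed in $\mathcal U$. By Proposition \ref{indexprop}, $\dim U\le\dim W$, so Sard's theorem applies to the $C^1$ map $\kappa_\varphi$. Together with \eqref{shifteq}, this shows that $\mathcal B$ has empty interior.

If $\varphi\in\mathcal U\setminus\mathcal B$, the derivative of $\kappa_\varphi$ at each zero in $U'$ is surjective, and hence invertible. So there are finitely many such zeros. By Proposition \ref{nearprop}, there is a neighbourhood $\mathcal O$ of $(\varphi_*,N)$ in which each pair $(\varphi,N')$ has $\varphi\in\mathcal U$ and has $N'$ determined by a zero of $\kappa_\varphi$ in $U'$. This proves the claim.
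\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Theorem \ref{thmB}(a) to a sequence of exponents decreasing to $\sqrt5-2$, and use Lemma \ref{fibrelem}.
\end{proof}

\subsection{Optimality of the exponent}

Equality holds in Hersch's inequality for the conic of $C_0$, so we use a node with this cone.

\begin{proof}[Proof of Theorem \ref{thmB}(b)]
Let $Y$ and $N$ be as in Example \ref{Yex}, and fix a projective embedding of $Y$. As the Hermitian form on the ambient vector space varies, the Fubini--Study metrics induce every Hermitian metric on $T_pY$. So we may choose a K\"ahler form $\omega$ for which the tangent cone of $N$ is $\{\sum z_j^2=0\}$ in unitary coordinates. Let $M=\mathcal S^1\times Y$ and $\varphi_*=\dd t\w\omega+\Re\Omega$. Multiplying $t$ and $z$ by scalars takes $\varphi_*|_p$ to $\varphi_0$, so the cone at $p$ is $C_0$.

The surface $N$ is of class $C^{1,\alpha'}$ for every $\alpha'<1$. We may therefore apply \S\ref{secnodal} with a non-critical $\nu\in(1+\alpha,\mu_0)$. We claim that $D$ is surjective.

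First, $-2$ is not critical. Indeed, if $(\sigma,f)$ is a homogeneous solution on $C_0$ whose order has real part $-2$, then $f$ is harmonic, so $f=cr^{-2}$. Since $*\dd f=-\dd\sigma$ is exact, $c=0$. Then $\sigma=0$ by the discussion of \eqref{odeeq}. By Theorem \ref{LMthm}(b), each $\gamma\in K_{-2+\delta}$ is thus $O(\rho^{-1+\delta})$. Stokes' theorem now gives $\|\dd\gamma\|_{L^2}^2=-\int\dd\gamma\w\dd\gamma=0$. By Lemma \ref{fredlem}(a) and (b), every $\psi\in\mathcal Z_\nu$ is $\dd\sigma$ for some $\sigma\in\Cw^1_{-2+\delta}(\Lambda^2_+)$.

We raise the weight of $\sigma$ to $\nu$ in finitely many steps, using Theorem \ref{LMthm}(c). The leading terms which appear are closed self-dual forms on $C_0$, with no logarithms. By Proposition \ref{roundprop} they lie in $Z_{-1}$, $Z_0$ or $Z_1$. As $\dim Z_{-1}=2$, a term in $Z_{-1}$ is removed by subtracting a closed form $\Re(c\,\Omega_N)$. The maps in Lemma \ref{conelem}(c) are bijective, by dimension. So, by \eqref{sigmaeq}, terms in $Z_0$ and $Z_1$ are removed by subtracting forms $\sigma_\xi$, and these satisfy $\dd\sigma_\xi\in\mathcal Z_\nu$. Thus $\sigma-\Re(c\,\Omega_N)\in\mathcal X_\nu$, which proves the claim.

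The same argument shows that the bounded closed form $\omega|_{\Nh}$ lies in $\Ker D$. Its component $b\in\R^7$ is non-zero. By the implicit function theorem, for each closed $\varphi$ near $\varphi_*$ the set $\Phi_\varphi^{-1}(0)$ contains a curve of small solutions $(\xi,v)$ along which $b$ is not constant. These give coassociative embeddings of $\Nh$ with uncountably many different nodes.

It remains to check condition (b) of Definition \ref{nodaldfn}. Let $\Psi$ be a smooth chart for the node of $N$. Extend $v\circ\Psi$ from $C_0$ to an $\R^7$-valued function $\tilde v$ near $0$, using a dilation-equivariant retraction onto $C_0$ and a dilation-invariant cut-off. Then $\tilde v$ satisfies the $\Cw^1_\nu$ bounds on a punctured ball. Since $\nu-1<\frac12$, it is of class $C^{1,\nu-1}$, with vanishing 1-jet at $0$. So $F_{\varphi,\xi}\circ(\Psi+\tilde v)$, restricted to a small ball and rescaled, is the required $C^{1,\alpha}$ chart.
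\end{proof}

\section{Examples with $\GG_2$ holonomy}\label{secholonomy}

We now prove Theorem \ref{thmC}. Let $Y$, $\Omega$ and $N$ be as in Example \ref{Yex}. By Yau's theorem \cite{Yau} there is a Ricci-flat K\"ahler form $\omega$ such that $(\omega,\Omega)$ is pointwise equivalent to $(\omega_0,\Omega_0)$. It is real analytic. We shall deform $\omega$ to a non-K\"ahler form, keeping the complex structure fixed, and use the result as initial data for a torsion-free $\GG_2$ structure.

\subsection{The Gauduchon equation on a nodal fibre}

Let $\eta$ be a Hermitian form on a complex surface, and let $\sigma$ be a closed self-dual form with trace $u$. The $(2,1)$-part of $\dd\sigma=0$ reads $\partial(u\eta)+\bar\partial\sigma^{2,0}=0$. Therefore
\begin{equation}\label{gaudeq}
\dd\dd^c(u\eta)=0,
\end{equation}
and $\sigma^{2,0}$ is holomorphic if $u=0$. On a compact smooth surface, Gauduchon \cite{Gauduchon} proved that the solutions of \eqref{gaudeq} are the multiples of a positive function. Bounded solutions on singular varieties are studied in \cite{Pan}. We shall arrange that no non-zero solution on $N$ is affine to order $\nu$ at the node.

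\begin{dfn}
Fix $\nu\in(\mu_0,1+\alpha)$ which is non-critical for the Laplacian of $(\Nh,\omega)$. Let $z_j$ be holomorphic coordinates on $Y$ centred at $p$. Put
\[
\mathcal Y=\big\langle1,\ \chi\Re z_j,\ \chi\Im z_j\big\rangle\oplus\Cw^2_\nu.
\]
As $\nu<2$, this space contains the restriction of every smooth function on $Y$. For a real $(1,1)$-form $\eta$ on $Y$, define
\[
Q_\eta:\mathcal Y\to\Cw^0_{\nu-2}(\Lambda^4),\qquad Q_\eta u=\dd\dd^c(u\,\eta|_{\Nh}).
\]
\end{dfn}

The operator $Q_\eta$ is linear in $\eta$, and its norm is at most a constant times $\|\eta\|_{C^3}$. Up to sign, $Q_\omega$ is the Laplacian times the volume form. So $Q_\omega$ is Fredholm, and by \eqref{liouville} its kernel consists of the constants.

\begin{lem}\label{Glem}
There is a harmonic function $G=O(\rho^{-2-\nu+\delta})$ on $(\Nh,\omega)$ which annihilates the image of $Q_\omega$ and satisfies $\dd\dd^cG\not\equiv0$.
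\end{lem}

\begin{proof}
In this proof $K_\lambda$ refers to the Laplacian $\Delta$. By Theorem \ref{LMthm}, the image of $Q_\omega$ is the annihilator of a subspace of $K_\nu$. Suppose that this subspace contains only constants. Then every smooth compactly supported function with integral zero lies in $\Delta\mathcal Y$.

Let $u_\mu$ be as in Lemma \ref{modelem}. The function $\Delta(\chi u_\mu)$ lies in $\Cw^0_{\mu+\delta-2}$ and has integral zero. Choose $h\in C_c^\infty(\Nh)$ which has the same pairing as $\Delta(\chi u_\mu)$ with each element of the finite-dimensional space $K_{\mu+\delta}$. This space contains the constants, so $h=\Delta u''$ for some $u''\in\mathcal Y$. Also $\Delta(\chi u_\mu)-h=\Delta u'$ for some $u'\in\Cw^2_{\mu+\delta}$. By \eqref{liouville}, $\chi u_\mu-u'-u''$ is constant. Hence $u_\mu$ differs from a linear function on $C$ by $O(r^{\mu+\delta})$. Taking even parts gives a contradiction.

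So some non-constant $G\in K_\nu$ annihilates the image. If $\dd\dd^cG=0$, then $G$ is the real part of a holomorphic function on $\Nh$, because $H^1(\Nh;\R)=0$. A node is a normal singularity, so this function extends to the compact surface $N$ and is constant. Thus $\dd\dd^cG\not\equiv0$.
\end{proof}

Wedging with $\omega$ is an isomorphism from $(1,1)$-forms to $(2,2)$-forms on $Y$. For a real $(1,1)$-form $\beta$ we may therefore define $\eta_\beta$ and $\ell(\beta)$ by
\[
\eta_\beta\w\omega=\dd\dd^c\beta,\qquad\ell(\beta)=\int_{\Nh}G\,\dd\dd^c\eta_\beta.
\]
The function $G$ is integrable since $\nu<2$, so $\ell$ is continuous in the $C^4$ norm.

\begin{lem}\label{betalem}
There is a real analytic $\beta$ with $\ell(\beta)\ne0$.
\end{lem}

\begin{proof}
As $G$ is harmonic, $\dd\dd^cG$ is a primitive $(1,1)$-form on $\Nh$, and so it is anti-self-dual. Take a point of $\Nh$ at which it is non-zero. Near this point let $w$ be a holomorphic defining function for $N$, and let $f\ge0$ be a bump function. Let $\gamma$ be a real $(1,1)$-form on $Y$, supported near the point, which along $N$ is the pullback of $f\,\dd\dd^cG$ by the orthogonal projection $TY\to T\Nh$. Put $\beta=|w|^2\gamma$.

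Along $N$, write $\omega=\omega^\top+\omega^\perp$ for the tangential and normal parts. There we have $\dd\dd^c|w|^2=h\,\omega^\perp$ with $h>0$, and $\gamma\w\omega^\top=0$. So $\dd\dd^c\beta=h\,\gamma\w\omega$ along $N$, which means that $\eta_\beta=h\gamma$ along $N$. Integrating by parts,
\[
\ell(\beta)=\int_{\Nh}hf\,\dd\dd^cG\w\dd\dd^cG<0.
\]
Finite sums of real $(1,1)$-eigenforms of the Hodge Laplacian of $Y$ are real analytic, and are dense in the $C^4$ norm. The lemma follows by approximating $\beta$.
\end{proof}

The next step is a perturbative solution of the form-type Calabi--Yau equation of Fu, Wang and Wu \cite{FWW}.

\begin{prop}\label{balprop}
There are a real analytic Hermitian form $\omega'$ on $Y$ and a constant $c$ such that $\dd(\omega'^2)=0$, $\omega'^3=e^c\omega^3$ and $\Ker Q_{\omega'}=0$.
\end{prop}

\begin{proof}
Let $\beta$ be given by Lemma \ref{betalem}. For small $s\in\R$ and small $f\in C^{6,1/2}(Y)$ of mean zero, there is a unique Hermitian form $\omega_{s,f}$ near $\omega$ with
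\[
\omega_{s,f}^2=\omega^2+2\,\dd\dd^c(s\beta+f\omega).
\]
Its square is closed, and to first order it equals $\omega+s\eta_\beta+\dd\dd^cf$. Consider the equation $\log(\omega_{s,f}^3/\omega^3)=c$. Its linearization in $(f,c)$ at the origin is
\[
(f,c)\mapsto3\,\omega^2\w\dd\dd^cf/\omega^3-c,
\]
which is an isomorphism onto $C^{4,1/2}(Y)$. So there is a smooth curve of solutions $(f_s,c_s)$. Each $f_s$ solves a real analytic elliptic equation, and so is real analytic \cite{Morrey}. Put $\omega_s=\omega_{s,f_s}$. In the $C^3$ norm,
\[
\omega_s=\omega+s(\eta_\beta+\dd\dd^c\dot f)+O(s^2),
\]
where $\dot f$ is the derivative of $f_s$ at $s=0$.

Suppose that $Q_{\omega_s}u=0$ with $u\ne0$. Write $u=u_0+u'$, where $u_0$ is constant and $u'$ lies in a fixed closed complement of the constants. We have $Q_\omega u'=-Q_{\omega_s-\omega}u$, and $Q_\omega$ is bounded below on this complement. So $\|u'\|\le O(|s|)(|u_0|+\|u'\|)$. For small $s$ we may therefore normalize $u_0=1$, and then $\|u'\|=O(|s|)$. Pairing with $G$ gives
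\[
0=\int_{\Nh}G\,Q_{\omega_s-\omega}(1+u')=s\,\ell(\beta)+O(s^2).
\]
This is false for small $s\neq0$. We take $\omega'=\omega_s$ for such an $s$.
\end{proof}

\subsection{The torsion-free structure}

We use two results of Bryant. The first expresses the solvability of Hitchin's evolution equations \cite{Hitchin} for analytic data.

\begin{thm}[{\cite[\S4]{BryantNon}, \cite{BryantHol}}]\label{bryantthm}
\begin{itemize}
\item[]
\item[\rm(a)] Let $(\omega',\Omega')$ be a real analytic $\mathrm{SU}(3)$ structure on a compact 6-manifold $Y$, with $\dd\Re\Omega'=0$ and $\dd(\omega'^2)=0$. Then for some $\epsilon>0$ there is a torsion-free $\GG_2$ structure on $(-\epsilon,\epsilon)\times Y$ which equals $\dd t\w\omega'+\Re\Omega'$ at the points of $\{0\}\times Y$.
\item[\rm(b)] A torsion-free $\GG_2$ structure on a connected, simply connected 7-manifold has holonomy $\GG_2$ if it has no non-zero parallel vector field.
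\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $\omega'$ and $c$ from Proposition \ref{balprop}, and put $\Omega'=e^{c/2}\Omega$. Theorem \ref{bryantthm}(a) gives a torsion-free $\varphi_*$ on $M=(-\epsilon,\epsilon)\times Y$. Complex surfaces in $\{0\}\times Y$ are coassociative, and their induced Hermitian form is $\omega'$.

Let $S$ be a smooth fibre. Its closed self-dual forms are spanned by the real and imaginary parts of its holomorphic volume form and by a third form. The trace of the third form is a non-zero solution of \eqref{gaudeq}, so it vanishes nowhere by Gauduchon's theorem. The three forms are thus independent at every point. Hence McLean's 3-parameter family of deformations of $S$ fibres a neighbourhood of $S$, which proves (a).

We next observe the following.

\medskip\noindent$(*)$\quad\emph{A bounded closed self-dual form $\sigma$ on $\Nh$ whose trace lies in $\mathcal Y$ is zero.}\medskip

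\noindent Indeed, the trace vanishes by \eqref{gaudeq} and Proposition \ref{balprop}. So $\sigma=\Re(h\,\Omega_N)$ with $h$ holomorphic on $\Nh$. As in Lemma \ref{Glem}, $h$ is constant. Since $\Omega_N$ is unbounded, $h=0$.

If $X$ is a parallel vector field on $M$, then $(X\hook\varphi_*)|_{\Nh}$ is bounded, closed and self-dual. Its trace is the restriction of the smooth function $\dd t(X)$. By $(*)$, $X$ is tangent to $\Nh$. So $X|_p$ is tangent to the cone at $p$ everywhere, and $X|_p=0$ by Lemma \ref{conelem}(c). Thus $X=0$, and the holonomy is $\GG_2$ by Theorem \ref{bryantthm}(b).

Now apply \S\ref{secnodal} to $N\subset(M,\varphi_*)$, with a weight $\nu'\in[\nu,1+\alpha)$ which is non-critical for the first order operator. Let $\sigma_\xi+\sigma'\in\Ker D$, with $\sigma'\in\Cw^1_{\nu'}$. The form $\dd\sigma_\xi$ is the restriction of a smooth 3-form on $M$ whose value at $p$ vanishes on the tangent cone. So it lies in $\Cw^1_{\nu'-1}$, and $\sigma'\in\Cw^2_{\nu'}$ by the Schauder estimates. The trace of $\sigma_\xi$ is the restriction of the smooth function $\dd t(X_\xi)$. Therefore $(*)$ applies, and $\Ker D=0$. As $D$ is Fredholm, $0$ is an isolated zero of $\Phi_{\varphi_*}$.

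Suppose that $N$ is a fibre of a coassociative Kovalev--Lefschetz fibration of class $C^{1,\alpha}$ of a neighbourhood of $N$. Choose critical points $p_i\neq p$ tending to $p$. The fibres $N_i$ through them are nodal $K3$ surfaces different from $N$. Cover $N$ by finitely many charts in which the fibration is either \eqref{model} or a linear projection. These charts and properness show that $N_i\to N$ in Hausdorff distance, and that the $N_i$ are $m$-bounded for a single $m$. Proposition \ref{nearprop} then gives non-zero solutions of $\Phi_{\varphi_*}=0$ which tend to $0$. This contradiction proves (b).
\end{proof}

\end{document}
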